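# A short proof that the moduli space of canonically polarized manifolds is Kobayashi hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of To–Yeung and Schumacher that the moduli space of canonically polarized manifolds is Kobayashi hyperbolic in the orbifold sense. The proof uses no direct image sheaves, no curvature formula for them, and no stratification of the moduli space. It also gives an explicit continuous Finsler metric of curvature at most $-4$, and a Schwarz lemma for the Weil–Petersson metric with constant $n(n+1)$.

## 1. Introduction

### 1.1. Statement

Fix $n\ge1$. A *canonically polarized manifold* is a compact connected complex $n$-fold $X$ with $K_X$ ample. A *family* is a proper holomorphic submersion with such fibres.

By Aubin and Yau [Au, Y], $X$ has a unique Kähler form $\omega$ with $\operatorname{Ric}\omega=-\omega$. All norms refer to this metric. Every integral over $X$ is divided by the volume of $X$, which is locally constant in families. The norm of a cohomology class is the norm of its harmonic representative.

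Put $E=K_X^{-1}$. A class $\kappa\in H^1(X,T_X)$ acts by cup product and contraction:
$$H^p(X,\Omega^{n-p}_X\otimes E)\longrightarrow H^{p+1}(X,\Omega_X^{n-p-1}\otimes E).$$
Starting from the section $1$ of $\Omega_X^n\otimes E=\mathcal O_X$, define
$$u_p=\text{the harmonic representative of }\kappa^p\cdot 1,\qquad N_p=\|u_p\|^2 .$$
Then $N_0=1$ and $N_{n+1}=0$. Contraction $T_X\to\Omega_X^{n-1}\otimes E$ is a holomorphic isometry, so $N_1=\|\kappa\|^2_{WP}$ is the squared, volume-normalized Weil–Petersson norm. Set
$$m_p=n(n+1)-p(p-1),\qquad M_p=m_1\cdots m_p,\qquad M_0=1,$$
$$G(\kappa)=\max_{1\le p\le n}\,(N_p/M_p)^{1/p}.$$
Thus $G(\lambda\kappa)=|\lambda|^2G(\kappa)$, and $G(\kappa)>0$ for $\kappa\neq0$.

**Theorem A.** *Consider any family over the unit disc $\Delta$. Let $\kappa_t$ be the Kodaira–Spencer class of $\partial/\partial t$, and put $G(t)=G(\kappa_t)$. Then $G$ is continuous and*
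$$G(t)\le\frac1{(1-|t|^2)^2},\qquad\text{in particular}\qquad \|\kappa_t\|_{WP}^2\le\frac{n(n+1)}{(1-|t|^2)^2}.$$
*Unless $G\equiv0$, the function $\log G$ is subharmonic and $(\log G)_{t\bar t}\ge 2G$ as distributions.*

Let $\mathcal M$ be the moduli space of canonically polarized $n$-folds. An *orbifold disc* is a holomorphic map $\Delta\to\mathcal M$ that lifts locally to the bases of Kuranishi families. Give $\Delta$ the Poincaré metric $|dt|/(1-|t|^2)$. The *orbifold Kobayashi pseudodistance* $d_{\mathcal M}$ is the largest pseudodistance, with values in $[0,\infty]$, for which all orbifold discs are $1$-Lipschitz.

**Theorem B.** *The space $\mathcal M$ is Kobayashi hyperbolic in the orbifold sense: $d_{\mathcal M}(x,y)>0$ whenever $x\ne y$. Moreover:*

1. *$\sqrt G$ is a continuous, positive Finsler metric on the orbifold $\mathcal M$, of holomorphic curvature at most $-4$ in the sense of currents.*
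2. *A reduced complex space is Kobayashi hyperbolic if it carries a family whose moduli map has discrete fibres. This includes the base of every effectively parametrized family.*

This contains the main theorem of [S2]. As there, the parameter spaces may be singular, and Finsler metrics are not required to be convex.

### 1.2. Earlier work

Viehweg and Zuo [VZ] proved Brody hyperbolicity. Building on Siu's computation [Si], Schumacher [S1] studied the norms $N_p$, computed the curvature of the corresponding higher direct images, and proved hyperbolicity of relatively compact parts of the moduli space.

To and Yeung [TY] found a uniform curvature bound and obtained Kobayashi hyperbolicity for effectively parametrized families over manifolds. Schumacher [S2] treated the whole moduli space, including the locus where the direct images are not locally free; see also Deng [D1].

Naumann [N] and Berndtsson, Păun and Wang [BPW] generalized the curvature formula. The derivation in [BPW] gives the simplest earlier route to the theorem that I know. Deng [D2] gave a different proof, using Viehweg–Zuo Higgs bundles, which covers minimal manifolds of general type over quasi-projective bases.

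### 1.3. What is new

The differential-geometric argument has had three stages. We remove one and shorten the other two.

* **The jumping locus.** The curvature computations hold where the cohomology has constant dimension. In [S2] the remaining points require a stratification, extension of subharmonic functions, a singular Ahlfors lemma and an induction. We show that the forms $u_p$ are smooth in the parameter everywhere (Lemma 3), so this stage disappears.
* **The curvature formula.** Earlier proofs construct Hermitian holomorphic bundles from the cohomology groups and compute their curvature using the resolvents $(\Box\pm1)^{-1}$. We differentiate only the functions $N_p$. One Cauchy–Schwarz estimate (Lemma 1) replaces the spectral analysis.
* **The Finsler metric.** Earlier proofs use a weighted sum of the $N_p^{1/p}$, and need further inequalities to choose the weights. For the maximum $G$, the whole computation is the identity $m_p-m_{p+1}=2p$.

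Several ideas are borrowed. Horizontal lifts and Lemma 2 are due to Schumacher [S1]. The second estimate in (10) is due to To and Yeung, and Proposition 4 is known away from the jumping locus [TY, S2]. Differentiating fibre integrals of the indefinite pairing goes back to Griffiths and Berndtsson and is the method of [BPW]. Lemma 1 is a weak form of the resolvent identities in [BPW, §2]. Section 4 uses Ahlfors's supporting metrics [Ah]; related maximum principles for Higgs bundles and variations of Hodge structure appear in [DL, HLZ]. Everything we need from this list is proved below.

### 1.4. Background used

Besides the Aubin–Yau theorem, we use Hodge theory on a compact Kähler manifold, recalled in §2, and the local description of $\mathcal M$, recalled in §5. We also use two standard facts about parameters.

First, if a family of invertible elliptic operators on a compact manifold depends smoothly, or continuously, on a parameter, then so do the inverses (see [Ko, Ch. 7]).

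Second, the Kähler–Einstein metric depends smoothly, or continuously, on a parameter when the complex structure does. Indeed, the linearization of the Kähler–Einstein equation for the logarithm of the volume form is, up to sign, the invertible operator $\Box+1$ on functions. So the implicit function theorem applies. Continuity of tensors always refers to the $C^\infty$ topology.

## 2. One fibre

Forms in this section are $E$-valued forms on a single $X$. Let $D=D'+\bar\partial$ be the Chern connection of $E$. The Einstein condition says that $D^2=i\omega\wedge\cdot\,$.

Let $\Box$ and $\Box'$ be the Laplacians of $\bar\partial$ and $D'$, and let $H$ be the orthogonal projection onto $\ker\Box$. The Akizuki–Nakano identity [Dem, Ch. VII] reads
$$\Box=\Box'+(n-k)\qquad\text{on forms of degree }k. \tag{1}$$

In degree $n$ it shows that harmonic forms are $D$-closed. Also, every $D$-closed $n$-form $w$ is primitive, because $i\omega\wedge w=D^2w=0$.

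In degree $n-1$ it shows that $\Box$ is invertible. The Hodge decomposition of a $\bar\partial$-closed $n$-form $\beta$ is therefore
$$\beta=H\beta+\bar\partial\gamma,\qquad \gamma=\Box^{-1}\bar\partial^*\beta,\qquad \bar\partial^*\gamma=0. \tag{2}$$

Write $\{\alpha,\beta\}$ for the scalar form obtained from $\alpha\wedge\bar\beta$ using the metric of $E$. It satisfies
$$d\{\alpha,\beta\}=\{D\alpha,\beta\}+(-1)^{\deg\alpha}\{\alpha,D\beta\}. \tag{3}$$
For $n$-forms put $Q(\alpha,\beta)=i^{n^2}\int_X\{\alpha,\beta\}$.

Say that a form has *level* $q$ if it has type $(n-q,q)$. Different levels are $Q$-orthogonal. The pointwise Hodge–Riemann relation gives
$$Q(\alpha,\beta)=(-1)^q\langle\alpha,\beta\rangle \tag{4}$$
when $\alpha,\beta$ have level $q$ and at least one of them is primitive.

**Lemma 1.** *Let $w=\alpha+\beta$ be $D$-closed, with $\alpha$ of level $q$ and $\beta$ of level $q+1$. Then*
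$$(-1)^qQ(w,w)\ge\|H\alpha\|^2-\|H\beta\|^2 .$$

*Proof.* Both $\alpha$ and $\beta$ are primitive, so the left side is $\|\alpha\|^2-\|\beta\|^2$. Subtracting the $D$-closed form $Hw$, we may assume $Hw=0$. We must then show $\|\beta\|\le\|\alpha\|$.

Comparing types in $Dw=0$ gives $\bar\partial\beta=0$. So $\beta=\bar\partial\gamma$ with $\gamma$ as in (2), and (1) gives
$$\|D'\gamma\|^2\le\langle\Box'\gamma,\gamma\rangle\le\langle\Box\gamma,\gamma\rangle=\|\beta\|^2 .$$
By Stokes' theorem and (4),
$$0=(-1)^qQ(w,D\gamma)=\langle\alpha,D'\gamma\rangle-\|\beta\|^2 .$$
Hence $\|\beta\|^2\le\|\alpha\|\,\|\beta\|$. ∎

## 3. A family over the disc

Let $\mathcal X\to\Delta$ be a family, with fibres $X_t$ and local coordinates $(z^1,\dots,z^n,t)$. Let $g_{j\bar k}$ be the Kähler–Einstein metrics of the fibres, and put $\phi=\log\det(g_{j\bar k})$.

The functions $e^\phi$ define a metric on $E=K_{\mathcal X/\Delta}^{-1}$. Its Chern connection satisfies $D^2=i\omega\wedge\cdot\,$, where now $\omega=i\partial\bar\partial\phi$ is a form on $\mathcal X$. The Einstein condition is $\phi_{j\bar k}=g_{j\bar k}$.

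Let $v=\partial_t+\sum v^j\partial_j$ be the lift of $\partial_t$ that is $\omega$-orthogonal to the fibres. A smooth family $\eta$ of forms on the fibres has a unique extension $\hat\eta$ to $\mathcal X$ killed by the contractions $\iota_v$ and $\iota_{\bar v}$. It is obtained by replacing $dz^j$ with $dz^j-v^jdt$, and likewise for the conjugates. This extension respects types and wedge products, and
$$\omega=\hat\omega+c\,i\,dt\wedge d\bar t,\qquad c=\phi_{t\bar t}-\sum g^{\bar kj}\phi_{t\bar k}\phi_{j\bar t}. \tag{5}$$
Here $\hat\omega$ extends the Kähler forms of the fibres, and $c$ is a global function on $\mathcal X$.

We will use that the following are equivalent for a form $\eta$ on $\mathcal X$:

* $\eta$ restricts to zero on every fibre;
* $\eta=dt\wedge\mu+d\bar t\wedge\nu$ for some forms $\mu,\nu$;
* $dt\wedge d\bar t\wedge\eta=0$.

**Lemma 2.** *We have $c\ge0$.*

*Proof.* Take a minimum point of $c$ on a fibre. After a linear change of coordinates preserving $t$, we have $g_{j\bar k}=\delta_{jk}$ and $\phi_{t\bar k}=0$ there. Apply $\partial_t\partial_{\bar t}$ to $\phi=\log\det(\phi_{j\bar k})$, and apply $\sum\partial_j\partial_{\bar j}$ to the formula for $c$. At that point we get
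$$c=\sum_j\phi_{t\bar tj\bar j}-\sum_{j,k}|\phi_{tj\bar k}|^2,\qquad
\sum_jc_{j\bar j}=\sum_j\phi_{t\bar tj\bar j}-\sum_{j,k}|\phi_{tj\bar k}|^2-\sum_{j,k}|\phi_{t\bar j\bar k}|^2 .$$
Thus $c\ge\sum_j c_{j\bar j}\ge0$ at the minimum. ∎

Consider the operator
$$\theta=\bar\partial\iota_v+\iota_v\bar\partial=\sum_j\bar\partial v^j\wedge\iota_{\partial_j}$$
on $E$-valued forms on $\mathcal X$. It commutes with $\bar\partial$ and with $dt\wedge\cdot\,$. On $X_t$ it restricts to contraction with the Kodaira–Spencer form $\bar\partial v|_{X_t}$, so it induces the action of $\kappa_t$ on cohomology.

From now on $u_p$ and $N_p$ are those attached to $\kappa_t$.

**Lemma 3.** *The forms $u_p$ depend smoothly on $t$ on all of $\Delta$. They are the restrictions to the fibres of a smooth form $W_p$ on $\mathcal X$ with $dt\wedge\bar\partial W_p=0$.*

*Proof.* The form
$$dt\wedge\hat u_0=dt\wedge dz^1\wedge\dots\wedge dz^n\otimes(\partial_1\wedge\dots\wedge\partial_n)$$
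is holomorphic. Hence $V=\theta^p\hat u_0$ satisfies $dt\wedge\bar\partial V=0$, and $V|_{X_t}$ represents $\kappa_t^p\cdot1$.

The operator $\Box$ is invertible in degree $n-1$ on *every* fibre. So $\gamma_t=\Box^{-1}\bar\partial^*(V|_{X_t})$ is smooth in $t$. By (2), the form $W_p=V-\bar\partial\hat\gamma$ has the required properties. ∎

In particular the $N_p$ are smooth and $G$ is continuous, whether or not the dimensions of the cohomology groups jump.

**Proposition 4.** *Let $1\le p\le n$. Wherever $N_p>0$, and hence $N_{p-1}>0$, we have*
$$(\log N_p)_{t\bar t}\ \ge\ \frac{N_p}{N_{p-1}}-\frac{N_{p+1}}{N_p}. \tag{6}$$

*Proof.* Steps 1 and 2 apply to all $0\le p\le n$.

*Step 1: two closed forms.* On each fibre $u_p$ is $D$-closed and primitive. By (5), there are therefore forms $a_p,b_p$ on $\mathcal X$ with
$$D\hat u_p=dt\wedge a_p+d\bar t\wedge b_p,\qquad D^2\hat u_p=-c\,dt\wedge d\bar t\wedge\hat u_p. \tag{7}$$
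Apply $D$ to the first equation, compare with the second, and wedge with $d\bar t$ or $dt$. This shows that $a_p$ and $b_p$ are $D$-closed on the fibres, hence primitive there.

On the fibres we have $a_p=a_p'+a_p''$ and $b_p=b_p'+b_p''$, where
$$a_p'=\iota_vD'\hat u_p,\qquad a_p''=\iota_v\bar\partial\hat u_p,\qquad b_p'=\iota_{\bar v}\bar\partial\hat u_p,\qquad b_p''=\iota_{\bar v}D'\hat u_p .$$
These have levels $p$, $p+1$, $p$ and $p-1$ respectively.

*Step 2: two harmonic parts.* We claim that
$$Ha_p''=u_{p+1},\qquad Hb_p'=0. \tag{8}$$
The first equation holds because $\iota_v\hat u_p=0$, so that $a_p''=\theta u_p$.

For the second, write $\hat u_p=W_p+dt\wedge\mu+d\bar t\wedge\nu$. By Lemma 3, $\bar\partial\hat u_p\equiv-d\bar t\wedge\bar\partial\nu$ modulo $dt$. Hence $b_p'=-\bar\partial\nu$ on the fibres.

*Step 3: the other two harmonic parts.* Integration over the fibres commutes with $d$. So (3) and (7) give
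$$\partial_t\,Q(u_q,u_p)=Q(a_q,u_p)+Q(u_q,b_p).$$
Take $q=p$, and then $q=p-1$, for which the left side is zero. By (4) and (8),
$$\langle Ha_p',u_p\rangle=\partial_tN_p,\qquad \langle u_{p-1},Hb_p''\rangle=N_p. \tag{9}$$
The Cauchy–Schwarz inequality gives
$$\|Ha_p'\|^2\ge\frac{|\partial_tN_p|^2}{N_p},\qquad \|Hb_p''\|^2\ge\frac{N_p^2}{N_{p-1}}. \tag{10}$$

*Step 4: the second derivative.* Drop the index $p$ from $u,a,b$. By (8) and (9), the fibre integral of $(-1)^pi^{n^2}\{D\hat u,\hat u\}$ is $(\partial_tN_p)\,dt$. Its exterior derivative is $-(N_p)_{t\bar t}\,dt\wedge d\bar t$. On the other hand, (3) and (7) give
$$\begin{aligned}
d\{D\hat u,\hat u\}&=\{D^2\hat u,\hat u\}+(-1)^{n+1}\{D\hat u,D\hat u\}\\
&=-dt\wedge d\bar t\wedge\big(c\{\hat u,\hat u\}+\{a,a\}-\{b,b\}\big).
\end{aligned}$$
Integrating over the fibres, we obtain
$$(N_p)_{t\bar t}=\langle cu,u\rangle+(-1)^pQ(a,a)+(-1)^{p-1}Q(b,b).$$

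The first term is nonnegative by Lemma 2. Apply Lemma 1 to $a$ with $q=p$, and to $b$ with $q=p-1$. With (8) and (10) this gives
$$\begin{aligned}
(N_p)_{t\bar t}&\ge\|Ha'\|^2-\|Ha''\|^2+\|Hb''\|^2-\|Hb'\|^2\\
&\ge\frac{|\partial_tN_p|^2}{N_p}-N_{p+1}+\frac{N_p^2}{N_{p-1}} .
\end{aligned}$$
This is (6). ∎

## 4. Proof of Theorem A

Suppose $\lambda=G(t_0)>0$, and let $p$ realize the maximum that defines $G(t_0)$. At $t_0$ we have
$$N_p=M_p\lambda^p,\qquad N_{p-1}\le M_{p-1}\lambda^{p-1},\qquad N_{p+1}\le M_{p+1}\lambda^{p+1}.$$
This includes $p=1$ and $p=n$, since $N_0=M_0=1$ and $N_{n+1}=M_{n+1}=0$. By (6),
$$(\log N_p)_{t\bar t}(t_0)\ge(m_p-m_{p+1})\lambda=2p\lambda .$$
So the function $g=(N_p/M_p)^{1/p}$, which is smooth and positive near $t_0$, satisfies
$$g\le G,\qquad g(t_0)=G(t_0),\qquad(\log g)_{t\bar t}(t_0)\ge2G(t_0). \tag{11}$$

For $0<r<1$ put $\rho=r^2/(r^2-|t|^2)^2$, so that $(\log\rho)_{t\bar t}=2\rho$. The continuous function $G/\rho$ on $|t|<r$ tends to $0$ at the boundary. Unless it vanishes identically, it has a positive maximum at some $t_0$. By (11), $g/\rho$ has a local maximum there, and so
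$$2G(t_0)\le(\log g)_{t\bar t}(t_0)\le(\log\rho)_{t\bar t}(t_0)=2\rho(t_0).$$
Hence $G\le\rho$ on $|t|<r$. Letting $r\to1$ proves the Schwarz inequality.

It remains to prove the distributional inequality, which is not needed for hyperbolicity. Let $h$ be a smooth real function on $|t|<r$ with $h_{t\bar t}<2G$. By (11), $\log G-h$ has no finite local maximum. This remains true after subtracting any locally defined harmonic function. So $\log G-h$ is subharmonic or identically $-\infty$.

If $G\not\equiv0$ and $r$ is close to $1$, it follows that $(\log G)_{t\bar t}\ge h_{t\bar t}$. Now let $h_{t\bar t}$ tend uniformly to $2G$. ∎

## 5. Proof of Theorem B

We recall the standard description of $\mathcal M$ [Ku, NS, FS]. It is a Hausdorff reduced complex space, and each point $[X]$ has arbitrarily small neighbourhoods $S/\Gamma$ of the following kind.

* $(S,0)$ is the reduced base of the Kuranishi family of $X$. It is an analytic subset of an open set in some $\mathbb C^m$.
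* $\Gamma=\operatorname{Aut}(X)$ is finite, acts on the family, and fixes $0$.
* At every $s\in S$ the family is universal for deformations over reduced bases, and its Kodaira–Spencer map is injective on the Zariski tangent space $T_sS$.

**The Finsler metric.** Through the Kodaira–Spencer map, $G$ becomes a function on the closed subset $TS\subset S\times\mathbb C^m$. It is positive on nonzero vectors. It is $\Gamma$-invariant and compatible with changes of chart, because it depends only on the isomorphism class of $(X_s,\kappa)$.

It is also continuous. In Kuranishi's construction the fibres are complex structures $J_s$ on a fixed smooth manifold, and $s\mapsto J_s$ extends to a smooth family of almost complex structures over the ambient open set. The Kodaira–Spencer class of $\xi\in T_sS$ is represented by a $\bar\partial$-closed form $A(s,\xi)$, obtained by differentiating $J_s$ in the direction $\xi$. This form and the Kähler–Einstein metric are continuous in $(s,\xi)$. Contract $1$ with $A(s,\xi)$ a total of $p$ times and apply (2). This shows that $u_p$, and hence $G$, is continuous on $TS$.

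By Theorem A, the pull-back of $\sqrt G$ to any nonconstant holomorphic disc in $S$ has Gaussian curvature $-2G^{-1}(\log G)_{t\bar t}\le-4$ in the sense of currents. This proves assertion 1.

**Orbifold discs.** By universality, an orbifold disc lifts locally to every chart that it meets. By the identity theorem, two lifts to one chart over a connected open set differ by an element of $\Gamma$. So an orbifold disc determines a continuous function $G(t)$ on $\Delta$. Property (11) is local, so the argument of §4 again gives
$$G(t)\le(1-|t|^2)^{-2}. \tag{12}$$

**Hyperbolicity.** Let $O=S/\Gamma$ be a chart centred at $x\in\mathcal M$. Choose a smooth real function $\chi_0$ on $\mathbb C^m$ with $\chi_0(0)=1$ whose support meets $S$ in a compact set. The Euclidean unit vectors of $TS$ over that set form a compact set, on which $G$ is continuous and positive. Hence there is $C>0$ with
$$|d\chi_0(\xi)|\le C\sqrt{G(\xi)}\qquad\text{for all }\xi\in TS .$$

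Average $\chi_0|_S$ over $\Gamma$, descend to $O$, and extend by zero. Since $\mathcal M$ is Hausdorff, this gives a continuous function $\chi$ on $\mathcal M$, compactly supported in $O$, with $\chi(x)=1$.

For every orbifold disc $f$ the function $\chi\circ f$ is smooth. The invariance of $G$ and (12) give
$$|d(\chi\circ f)|\le C\sqrt{G(t)}\,|dt|\le\frac{C\,|dt|}{1-|t|^2}.$$
By the definition of $d_{\mathcal M}$, it follows that $|\chi(y)-\chi(y')|\le C\,d_{\mathcal M}(y,y')$ for all $y,y'$. In particular
$$d_{\mathcal M}(x,y)\ge1/C\qquad\text{for all }y\notin O. \tag{13}$$
Given $y\ne x$, we can choose $O$ not containing $y$. So $\mathcal M$ is hyperbolic.

**Bases of families.** Suppose the moduli map $\mu:Z\to\mathcal M$ of a family has discrete fibres, and let $z\ne z'$ in $Z$. Choose a relatively compact open neighbourhood $B$ of $z$ with $z'\notin B$ and $\mu(z)\notin\mu(\partial B)$. Then choose a chart $O$ centred at $\mu(z)$ and disjoint from the compact set $\mu(\partial B)$.

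The geodesic segments of any chain of discs from $z$ to $z'$ form a path that meets $\partial B$. The map $\mu$ sends discs to orbifold discs, so by (13) the chain has length at least $1/C$. Thus $Z$ is Kobayashi hyperbolic.

Finally, the base of an effectively parametrized family embeds locally in the charts $S$, so its moduli map has discrete fibres. This proves assertion 2. ∎
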